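\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm, bottom=3cm, left=2cm, right=2cm]{geometry}

\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hi}{\mathcal{H}}
\newcommand{\lh}{\mathcal{L(H)}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\So}{\mathsf{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Four Stern--Gerlach measurements determine every pure spin state}
\author{Claude}
\date{Autonomous unpublished manuscript}
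\maketitle

\begin{abstract}
We prove that, for every spin $s\geq 1$, the least number of Stern--Gerlach measurements that determines all pure states is four. That is, no three spin components identify every vector of $\C^{2s+1}$ up to a phase, while four suitable ones do. Almost every choice of four axes works, and the axes with polar angle $\pi/3$ and azimuths $0,1,2,3$ radians work for all $s$ at once. This settles the Pauli problem for a spin, where the three axes of Amiet and Weigert leave an exceptional set of states and the method of Newton and Young needs $4s+1$ axes. More generally, $4r$ axes determine all states of rank at most $r$. For $N$ particles of spin $1/2$ measured individually, we show that $N^2+N+1$ fixed settings determine all pure states and that $N+1$ never do. The exact number for $N$ particles remains open.
\end{abstract}

\section{Introduction}

Pure state tomography aims at recovering a state vector, up to a constant phase, from the outcome probabilities of a few measurements. The subject goes back to Pauli's question about the position and momentum distributions of a particle \cite{Pauli33}. For a spin $s$, the natural measurements are those of the spin components, and each of them is one orientation of a Stern--Gerlach magnet. The Pauli problem for a spin asks how many orientations are needed.

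Newton and Young \cite{NeYo68} showed that $4s+1$ axes determine every state, pure or mixed. Weigert \cite{Weigert92} recognized that purity allows a drastic reduction, and Amiet and Weigert \cite{AmWe99} proved that three noncoplanar axes determine a \emph{generic} pure state; for spin $1$ see also \cite{StSi90,CHST15b}. To our knowledge, no bound independent of $s$ has been available once all pure states are admitted. If arbitrary orthonormal bases of $\C^d$ can be measured, then four are sufficient \cite{Jaming14,MoVo13,KeWo17}, and four are necessary for $d\geq3$ \cite{HeMaWo13,CHST15b,HuKi26}. These sufficiency results do not cover spin components, whose eigenbases form only a two-parameter family. The analogy with the harmonic oscillator even suggests that the number of axes should grow with $s$. Indeed, Carmeli, Heinosaari, Schultz and Toigo \cite{CHST15a} proved that three rotated quadratures never determine all pure states, and Fang and Hou \cite{FaHo26} have recently obtained nonuniqueness for finite families of quadratures.

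In this Letter we show that the answer for a spin is four, whatever the value of $s\geq1$. We borrow the main idea from \cite{CHST15a}. One replaces the observables by the operator system they generate, and then uses the group $SL(2)$ to bring the measured directions into a symmetric position, where the annihilator can be examined by hand. With real rotations, this argument shows that three axes always fail. To obtain a positive result we use \emph{complex} rotations. They drive the operator system of four axes to a limit that is invariant under all rotations about one axis, and the annihilator of this limit contains no nonzero operator of rank at most two. An algebraic argument then carries this property back to real axes. The same proof shows that $4r$ axes determine all states of rank at most $r$.

We also treat $N$ particles of spin $1/2$, each with its own magnet. Here $O(N)$ settings are known to determine all pure states outside an exceptional set \cite{PeZaDe22,VeDe23}. The guarantees without exceptions that we are aware of, such as the one for local observables in \cite{KeWo17}, use exponentially many settings. We reduce this number to $N^2+N+1$ and prove the lower bound $N+2$. We close by discussing the gap between these two bounds, which we have not been able to remove.

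\section{Formulation of the problem in terms of operator systems}

Let $\hi$ be a complex Hilbert space of finite dimension $d$, with inner product linear in the second argument, and let $\lh$ be the space of linear operators on $\hi$. A \emph{state} is a positive operator of unit trace, and it is \emph{pure} if its rank is one. Every \emph{observable} considered here is given by an orthonormal basis. The outcome labelled by the basis vector $\xi$ has probability $\ip{\xi}{\varrho\,\xi}$ in the state $\varrho$.

\begin{definition}
Let $r\geq1$. A collection $\cA$ of observables is \emph{informationally complete with respect to rank $r$} if any two distinct states of rank at most $r$ give different probabilities to some outcome of some member of $\cA$. For $r=1$ we also say that $\cA$ \emph{determines all pure states}.
\end{definition}

The \emph{operator system} $\cR(\cA)$ is the complex linear span of the projections $\kb{\xi}{\xi}$, where $\xi$ runs over all vectors of all the bases in $\cA$. The \emph{annihilator} of a subspace $\cR\subset\lh$ is
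$$
\cR^\perp=\{T\in\lh\mid \tr{TA}=0\text{ for all }A\in\cR\}.
$$
Two states have the same statistics exactly when their difference lies in $\cR(\cA)^\perp$. Since we are going to leave the class of selfadjoint operators, we need the following stronger notion.

\begin{definition}
A subspace $\cR\subset\lh$ is \emph{$r$-separating} if $\cR^\perp$ contains no nonzero operator, selfadjoint or not, of rank at most $2r$.
\end{definition}

If $\cR(\cA)$ is $r$-separating, then $\cA$ is informationally complete with respect to rank $r$. Both properties are clearly unchanged when all the bases are transformed by one unitary operator. We shall use two further facts. The second one is a familiar tool in algebraic phase retrieval \cite{CEHV15}.

\begin{proposition}\label{prop:tools}
\begin{enumerate}
\item[(a)] Let $\cR_k\to\cR_\infty$ in the Grassmannian of subspaces of $\lh$ of a given dimension. If $\cR_\infty$ is $r$-separating, then so is $\cR_k$ for all large $k$.
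\item[(b)] Let $K\subset\C$ be a field, and let $\cR(z)$, $z\in\C^p$, be spanned by finitely many matrices with entries in $K[z_1,\ldots,z_p]$. Then the set of those $z$ for which $\cR(z)$ is not $r$-separating is the common zero set of a family of polynomials in $K[z_1,\ldots,z_p]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Otherwise, for infinitely many $k$ there is $T_k\in\cR_k^\perp$ of norm one and rank at most $2r$. A limit point of these operators has norm one and rank at most $2r$, and it lies in $\cR_\infty^\perp$.

(b) The space $\cR(z)$ fails to be $r$-separating if and only if there is a nonzero $T$ whose minors of order $2r+1$ vanish and which satisfies $\tr{TA(z)}=0$ for each spanning matrix $A(z)$. These equations are homogeneous in the entries of $T$. By the main theorem of elimination theory \cite[Chapter XI]{vdW50}, finitely many homogeneous equations of given degrees have a nonzero complex solution if and only if their coefficients satisfy a fixed system of polynomial equations over $\Z$. Substituting our coefficients, which lie in $K[z_1,\ldots,z_p]$, gives the claim.
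\end{proof}

\section{Rotated spin observables}

Now let $d=2s+1$, and let $\ket{\mu}$, $\mu=-s,\ldots,s$, be the standard basis. The spin operators $\bJ=(J_x,J_y,J_z)$ and $J_\pm=J_x\pm iJ_y$ are given by
$$
J_z\ket{\mu}=\mu\ket{\mu},\qquad J_\pm\ket{\mu}=\sqrt{s(s+1)-\mu(\mu\pm1)}\,\ket{\mu\pm1}.
$$
Every rotation of space is implemented by a unitary operator on $\hi$. In particular, for the axis $\bn=\bn(\theta,\varphi)=(\sin\theta\cos\varphi,\sin\theta\sin\varphi,\cos\theta)$ we have
$$
\bn\cdot\bJ=UJ_zU^*,\qquad U=e^{-i\varphi J_z}e^{-i\theta J_y}.
$$
The \emph{spin observable} $\So_\bn$ is given by the basis $\{U\ket{\mu}\}$. Its operator system consists of the operators $UAU^*$ with $A$ diagonal, and it is spanned by the powers $(\bn\cdot\bJ)^l$, $0\leq l\leq 2s$. We write $\cR_\theta$ for the operator system of $\So_{\bn(\theta,0)}$.

For a nonzero complex number $t$, let $D_t:\lh\to\lh$ be conjugation by the diagonal matrix with entries $t^{\mu+s}$. Thus $D_t$ multiplies the matrix element $A_{\mu\nu}=\ip{\mu}{A\nu}$ by $t^{\mu-\nu}$. For $t=e^{-i\varphi}$ this is the rotation about the $z$-axis, so that
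\begin{equation}\label{eq:rot}
\cR(\So_{\bn(\theta,\varphi)})=D_{e^{-i\varphi}}\cR_\theta .
\end{equation}
For $|t|\neq1$, the map $D_t$ is a complex rotation, coming from an element of $SL(2,\C)$. It plays the role that squeezing has for quadratures.

The counterparts of the Weyl operators are the multipole operators $T_{lm}$, where $0\leq l\leq 2s$ and $-l\leq m\leq l$. We define them by
$$
T_{ll}=J_+^l,\qquad T_{l,m-1}=[J_-,T_{lm}].
$$
We recall their standard properties \cite[Chapters 4 and 5]{Edmonds57}. They form a basis of $\lh$. For fixed $l$ they span a subspace $\cL_l$ that carries the spin $l$ representation of the rotation group. They satisfy $D_tT_{lm}=t^mT_{lm}$, and the operators $T_{l0}$ span the diagonal matrices. Finally,
\begin{equation}\label{eq:legendre}
e^{-i\theta J_y}T_{l0}e^{i\theta J_y}=\sum_{m=-l}^l c_{lm}(\theta)T_{lm},\qquad
c_{lm}(\theta)=\gamma_{lm}(\sin\theta)^{|m|}P_l^{(|m|)}(\cos\theta),
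\end{equation}
where the $\gamma_{lm}$ are nonzero constants and $P_l^{(m)}$ is the $m$th derivative of the Legendre polynomial $P_l$. It follows that, for any nonzero $t_1,\ldots,t_k$,
\begin{equation}\label{eq:system}
\sum_{j=1}^k D_{t_j}\cR_\theta=\bigoplus_{l=0}^{2s}\spn\{V_l(t_1),\ldots,V_l(t_k)\},\qquad
V_l(t)=\sum_{m=-l}^l t^mc_{lm}(\theta)T_{lm}.
\end{equation}

We shall need the coefficients $c_{lm}(\theta)$ with $|m|$ close to $l$ to be nonzero.

\begin{definition}
An angle $\theta\in(0,\pi)$ is \emph{$r$-admissible} if $P_l^{(m)}(\cos\theta)\neq0$ whenever $0\leq m\leq l$ and $l-m<2r$.
\end{definition}

\begin{proposition}\label{prop:admissible}
Every $\theta\in(0,\pi)$ other than $\pi/2$ is $1$-admissible. The angle $\pi/3$ is $r$-admissible for every $r$.
\end{proposition}

\begin{proof}
With $p=l-m$ and $(-1)!!=1$, the explicit formula for the Legendre polynomials gives
$$
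P_l^{(m)}(x)=\sum_{0\leq k\leq p/2}(-1)^k\frac{(2l-2k-1)!!}{2^k\,k!\,(p-2k)!}\,x^{p-2k}.
$$
For $p=0$ this is a nonzero constant, and for $p=1$ it is a nonzero multiple of $x$. This proves the first claim. For the second one, we have
$$
2^p\,p!\,P_l^{(m)}(1/2)=\sum_{0\leq k\leq p/2}(-1)^k\,2^k\,(2l-2k-1)!!\,\frac{p!}{k!\,(p-2k)!}.
$$
The term with $k=0$ is an odd integer and the other terms are even integers, so the sum is not zero.
\end{proof}

The symmetric position that we aim at is the subspace
\begin{equation}\label{eq:limit}
\cR_\infty=\spn\{T_{lm}\mid 0\leq l\leq 2s,\ |m|\leq l,\ l-|m|<2r\},
\end{equation}
which is invariant under all the maps $D_t$. The last step of the next proof is a classical way of constructing spaces of matrices of large rank \cite{Roth91,CuMoWi08}, and it was applied to tomography in \cite{HeMaWo13}.

\begin{proposition}\label{prop:limit}
The subspace $\cR_\infty$ is $r$-separating.
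\end{proposition}

\begin{proof}
Fix $0\leq m\leq 2s$ and put $\kappa=\min\{2r,d-m\}$. We first show that
\begin{equation}\label{eq:contains}
J_\pm^m\,p(J_z)\in\cR_\infty\quad\text{for every polynomial $p$ of degree less than }\kappa .
\end{equation}
Commutation with $J_-$ does not increase the degree of a polynomial in $J_+,J_-,J_z$. Hence $T_{lm}$ is a linear combination of words of length at most $l$ in these operators, each containing $m$ more factors $J_+$ than $J_-$. The relations
$$
J_zJ_\pm=J_\pm(J_z\pm1),\qquad J_\pm J_\mp=s(s+1)-J_z^2\pm J_z
$$
turn such a word into $J_+^mp(J_z)$ with $\deg p\leq l-m$. The $\kappa$ linearly independent operators $T_{lm}$, $m\leq l<m+\kappa$, therefore lie in the space $\{J_+^mp(J_z)\mid\deg p<\kappa\}$. This space has dimension at most $\kappa$, so they span it. The same argument with $T_{l,-m}$ and $J_-$ completes the proof of \eqref{eq:contains}.

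Let $T\in\cR_\infty^\perp$. By \eqref{eq:contains}, for $\deg p<\kappa$ we have
$$
0=\tr{TJ_+^mp(J_z)}=\sum_{\nu=-s}^{s-m}T_{\nu,\nu+m}\,(J_+^m)_{\nu+m,\nu}\,p(\nu),
$$
and all the numbers $(J_+^m)_{\nu+m,\nu}$ in this sum are positive. Suppose that the diagonal $(T_{\nu,\nu+m})_\nu$ has at least one and at most $2r$ nonzero entries. Its length is $d-m$, so it has at most $\kappa$ nonzero entries. We can then choose $p$ vanishing at all but exactly one of their positions, which is a contradiction. Using $J_-$ for the diagonals with $m<0$, we conclude that each diagonal of $T$ either vanishes or has at least $2r+1$ nonzero entries.

If $T\neq0$, let $m\in\{-2s,\ldots,2s\}$ be the largest index of a nonzero diagonal. Pick $\nu_1<\cdots<\nu_{2r+1}$ with $T_{\nu_a,\nu_a+m}\neq0$. The submatrix $(T_{\nu_a,\nu_b+m})_{a,b}$ vanishes for $b>a$ by the choice of $m$, and its diagonal entries are nonzero. Hence $T$ has rank at least $2r+1$.
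\end{proof}

\section{Main results}

We start with the negative results, which are the spin versions of Propositions 3 and 4 of \cite{CHST15a}. The first one excludes axes that are in a rational position.

\begin{proposition}\label{prop:rational}
Let $k$ be an integer with $1\leq k\leq 2s$. A collection of spin observables whose azimuths all lie in $(\pi/k)\Z$ does not determine all pure states.
\end{proposition}

\begin{proof}
Consider the orthogonal unit vectors $\psi_\pm=(\ket{s}\pm i\ket{s-k})/\sqrt2$. The matrix $e^{i\theta J_y}$ is real. Denote by $a_\mu$ and $b_\mu$ its entries in row $\mu$ and columns $s$ and $s-k$. In the state $\psi_\pm$, the outcome $\mu$ of $\So_{\bn(\theta,\varphi)}$ has probability
\begin{equation}\label{eq:prob}
\tfrac12\big|a_\mu\pm ie^{-ik\varphi}b_\mu\big|^2=\tfrac12(a_\mu^2+b_\mu^2)\pm a_\mu b_\mu\sin k\varphi .
\end{equation}
If $\sin k\varphi=0$, this does not depend on the sign.
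\end{proof}

\begin{proposition}\label{prop:three}
If $s\geq1$, then no three spin observables determine all pure states.
\end{proposition}

\begin{proof}
Let $\bn_1,\bn_2,\bn_3$ be the axes. After a rotation we may assume that $\bn_1$ and $\bn_2$ lie in the $xz$-plane. A further rotation about the $y$-axis brings $\bn_3$ into the $yz$-plane and keeps the $xz$-plane fixed. All three azimuths can now be taken in $(\pi/2)\Z$, and Proposition \ref{prop:rational} applies with $k=2$.
\end{proof}

Our main result is the next proposition. It concerns equally spaced axes on a cone. Such measurements are obtained by letting the spin precess about the $z$-axis and using one fixed, tilted magnet at equally spaced times.

\begin{proposition}\label{prop:main}
Let $\theta$ be $r$-admissible, and let $s$ be arbitrary. The operator system of the $4r$ spin observables
$$
\So_{\bn(\theta,j\alpha)},\qquad j=0,1,\ldots,4r-1,
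$$
is $r$-separating for all but finitely many $\alpha\in[0,2\pi)$. It is $r$-separating whenever $e^{i\alpha}$ is transcendental over $\Q(\cos\theta)$.
\end{proposition}

\begin{proof}
Let $w_j=4r+1-2j$ for $j=1,\ldots,4r$. These are the odd integers from $4r-1$ down to $-(4r-1)$. For a nonzero complex number $q$, put
$$
\cR(q)=\sum_{j=1}^{4r}D_{q^{w_j}}\cR_\theta .
$$
A common rotation about the $z$-axis changes the given azimuths into the numbers $w_j\alpha/2$. By \eqref{eq:rot}, it is therefore enough to prove the claims for $\cR(e^{-i\alpha/2})$.

We first show that $\cR(q)\to\cR_\infty$ as $q\to0$. By \eqref{eq:system} we may treat each $l$ separately. The coordinates of the vectors $V_l(q^{w_j})$ in the basis $\{T_{lm}\}_m$ form the matrix
\begin{equation}\label{eq:matrix}
\big(q^{w_jm}\,c_{lm}(\theta)\big),\qquad 1\leq j\leq 4r,\quad -l\leq m\leq l .
\end{equation}

Suppose that $l<2r$. By admissibility, all the $c_{lm}(\theta)$ are nonzero. Up to nonzero factors in the columns, \eqref{eq:matrix} is then a Vandermonde matrix with $4r$ rows and the $2l+1<4r$ nodes $q^{-2m}$. These nodes are distinct for $0<|q|<1$. Hence the vectors span $\cL_l$, which is also the part of $\cR_\infty$ with this value of $l$.

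Suppose that $l\geq2r$. The maximal minor of \eqref{eq:matrix} with columns $m_1<\cdots<m_{4r}$ equals
\begin{equation}\label{eq:minor}
\det\big(q^{w_jm_k}\big)_{j,k}\prod_{k}c_{lm_k}(\theta)=q^{\sum_jw_jm_j}\,(1+O(q))\prod_kc_{lm_k}(\theta).
\end{equation}
Indeed, the $w_j$ decrease strictly and the $m_k$ increase strictly. By the rearrangement inequality, the identity permutation gives the unique lowest power of $q$ in the determinant. Next we compare the exponents $\sum_j w_jm_j$ for different sets of columns. We have
$$
w_j>0,\ \ m_j\geq-l+j-1\quad(j\leq2r),\qquad\qquad w_j<0,\ \ m_j\leq l-4r+j\quad(j>2r).
$$
The exponent is thus minimal for exactly one set of columns, namely
$$
M_l=\{m\mid l-2r<|m|\leq l\}.
$$
For this set the product in \eqref{eq:minor} is nonzero, by admissibility. Consequently, the ratio of any other maximal minor to the minor of $M_l$ tends to zero. This says that the span of the vectors $V_l(q^{w_j})$ has dimension $4r$ for small $q$ and converges to $\spn\{T_{lm}\mid m\in M_l\}$. In view of \eqref{eq:limit}, we have proved that $\cR(q)\to\cR_\infty$.

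By Propositions \ref{prop:limit} and \ref{prop:tools}(a), there is some $q_0\neq0$ for which $\cR(q_0)$ is $r$-separating. It remains to return to the unit circle. The space $\cR(q)$ is spanned by the matrices
$$
D_{q^{w_j}}\big((J_z\cos\theta+J_x\sin\theta)^l\big),\qquad 1\leq j\leq4r,\quad 0\leq l\leq2s .
$$
After multiplication by a power of $q$, their entries belong to $K[q]$, where $K$ is the field of complex numbers algebraic over $\Q(\cos\theta)$. By Proposition \ref{prop:tools}(b), there is $F\in K[q]$ with $F(q_0)\neq0$ that vanishes at every $q\neq0$ for which $\cR(q)$ is not $r$-separating. The roots of $F$ are finite in number and algebraic over $\Q(\cos\theta)$. Both claims follow.
\end{proof}

The solution of the Pauli problem for a spin is now immediate.

\begin{proposition}\label{prop:answer}
Let $r\geq1$.
\begin{enumerate}
\item[(a)] For every $s$, the spin observables with axes $\bn(\pi/3,j)$, $j=0,1,\ldots,4r-1$, are informationally complete with respect to rank $r$.
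\item[(b)] Almost every choice of $4r$ axes has the same property, for all $s$ simultaneously.
\item[(c)] For every $s\geq1$, the least number of spin observables that determines all pure states is four.
\end{enumerate}
\end{proposition}

\begin{proof}
The number $e^{i}$ is transcendental by Lindemann's theorem \cite[Theorem 1.4]{Baker75}. Hence Propositions \ref{prop:admissible} and \ref{prop:main} show that the axes in (a) generate an $r$-separating operator system.

For (b), fix $s$ and apply Proposition \ref{prop:tools}(b) to the matrices $(\bn_j\cdot\bJ)^l$. This gives a polynomial in the coordinates of the axes that is nonzero for the axes in (a) and vanishes whenever the operator system is not $r$-separating. Its zero set in the connected analytic manifold $(S^2)^{4r}$ has measure zero, and there are only countably many values of $s$.

Finally, (c) follows from (a) with $r=1$ and from Proposition \ref{prop:three}.
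\end{proof}

Spin $N/2$ is the symmetric subspace of $N$ qubits. Proposition \ref{prop:answer} thus shows, in particular, that four collective settings determine every symmetric pure state of any number of qubits.

We now drop the symmetry and consider all pure states of $N$ particles of spin $1/2$. The Hilbert space is $(\C^2)^{\otimes N}$, and we write $\ket0,\ket1$ for the eigenvectors of $J_z$ with eigenvalues $1/2$ and $-1/2$. A \emph{setting} assigns an axis to each particle. Its observable is the tensor product of the corresponding $N$ bases, so the joint outcome is recorded. Here no fixed number of settings is enough.

\begin{proposition}\label{prop:lower}
No collection of $N+1$ settings determines all pure states of $N$ particles of spin $1/2$.
\end{proposition}

\begin{proof}
For $a=1,\ldots,N$, let $\{f_a,g_a\}$ be the basis that the $a$th setting uses on the $a$th particle. Put $f=\bigotimes_af_a$ and $g=\bigotimes_ag_a$. For $|\zeta|=1$, the vectors $(f\pm\bar\zeta g)/\sqrt2$ are orthogonal, and the two probabilities of an outcome $\xi=\bigotimes_a\xi_a$ differ by
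$$
2\,\mathrm{Re}\Big(\zeta\prod_{a=1}^N\ip{\xi_a}{f_a}\ip{g_a}{\xi_a}\Big).
$$
In the $a$th setting, the $a$th factor is always zero. In the last setting, the two possible values of each factor add up to $\ip{g_a}{f_a}=0$. The product therefore depends on the outcome only through its sign, and one choice of $\zeta$ makes all the differences vanish.
\end{proof}

For the upper bound we use axes $\bn(\vartheta,0)$ in the $xz$-plane, whose bases consist of the vectors
$$
\xi(\vartheta,0)=\cos\tfrac\vartheta2\,\ket0+\sin\tfrac\vartheta2\,\ket1,\qquad
\xi(\vartheta,1)=-\sin\tfrac\vartheta2\,\ket0+\cos\tfrac\vartheta2\,\ket1 .
$$
We call a family of angles \emph{independent} if the numbers $e^{i\vartheta/2}$ are algebraically independent over $\Q$. By the Lindemann--Weierstrass theorem \cite[Theorem 1.4]{Baker75}, the square roots of distinct primes are an example. The next proof again moves the axes to a symmetric position, this time one particle at a time, in the spirit of Hirschowitz's method for polynomial interpolation \cite{Hirschowitz85}. Its conclusion is a version of the complement property of \cite{BaCaEd06}.

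\begin{proposition}\label{prop:zeros}
Let $M\geq0$, and let $\vartheta_{ja}$, $1\leq j\leq k$, $1\leq a\leq M$, be independent angles. For $y\in\{0,1\}^M$ put $\xi_j(y)=\bigotimes_a\xi(\vartheta_{ja},y_a)$. Then a nonzero vector of $(\C^2)^{\otimes M}$ is orthogonal to $\xi_j(y)$ for at most $M2^{M-1}$ pairs $(j,y)$. In particular, if $k=M+1$, then for any nonzero $f$ and $g$ there is a pair $(j,y)$ with $\ip{\xi_j(y)}{f}\ip{g}{\xi_j(y)}\neq0$.
\end{proposition}

\begin{proof}
Let $A_1,\ldots,A_k\subset\{0,1\}^M$ satisfy $\sum_j|A_j|>M2^{M-1}$. We prove by induction on $M$ that the vectors $\xi_j(y)$, $y\in A_j$, span the whole space. For $M=0$ the space is $\C$, and the family contains the empty product $1$.

Let $M\geq1$. The maximal minors of the family are Laurent polynomials in the numbers $e^{i\vartheta_{ja}/2}$ with algebraic coefficients. If one of them is nonzero for some angles, then it is nonzero for independent angles. It is therefore enough to prove the spanning property after changing the angles $\vartheta_{j1}$ in any convenient way.

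Put $A_j^b=\{y'\mid(b,y')\in A_j\}$ for $b=0,1$. The numbers $|A_j^0|-|A_j^1|$ have modulus at most $2^{M-1}$. Giving each of them in turn the sign opposite to that of the current partial sum, we find bits $b_j$ such that
$$
\Big|\sum_j|A_j^{b_j}|-\sum_j|A_j^{1-b_j}|\Big|\leq2^{M-1}.
$$
The two sums add up to more than $M2^{M-1}$, so each of them exceeds $(M-1)2^{M-2}$. Now set $\vartheta_{j1}=b_j\pi$. Up to signs, the family becomes
$$
\ket0\otimes\xi_j'(y'),\quad y'\in A_j^{b_j},\qquad\qquad\ket1\otimes\xi_j'(y'),\quad y'\in A_j^{1-b_j},
$$
where $\xi_j'$ denotes the product over the last $M-1$ particles. By the induction hypothesis, these two subfamilies span $\ket0\otimes(\C^2)^{\otimes(M-1)}$ and $\ket1\otimes(\C^2)^{\otimes(M-1)}$. This proves the first claim.

For the second claim, note that there are $(M+1)2^M$ pairs $(j,y)$, while $f$ and $g$ together exclude at most $M2^M$ of them.
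\end{proof}

The settings below follow the recursive pattern of \cite{PeZaDe22,VeDe23}. Proposition \ref{prop:zeros} is what removes the exceptional states.

\begin{proposition}\label{prop:upper}
There are $N^2+N+1$ settings that determine all pure states of $N$ particles of spin $1/2$.
\end{proposition}

\begin{proof}
Fix independent angles $\vartheta_{jb}$, $1\leq j,b\leq N$. The first setting uses the $z$-axis on every particle. For each $a=1,\ldots,N$ and $j=1,\ldots,N-a+1$ we add two settings. They use the $z$-axis on the particles $b<a$, the $x$-axis or the $y$-axis on particle $a$, and the axis $\bn(\vartheta_{jb},0)$ on the particles $b>a$. The total number of settings is $1+N(N+1)$.

Let $\psi$ and $\chi$ be unit vectors with the same statistics in these settings. For $0\leq a\leq N$, expand $\psi=\sum_w\ket{w}\otimes\psi_w$ and $\chi=\sum_w\ket{w}\otimes\chi_w$ over the words $w\in\{0,1\}^a$, and put
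$$
T_w=\kb{\psi_w}{\psi_w}-\kb{\chi_w}{\chi_w}.
$$
We show that $T_w=0$ by descending induction on the length of $w$. The case of the empty word is the assertion.

For words of length $N$, the claim follows from the first setting. Let $w$ have length $a-1$, and assume that $T_{w0}=T_{w1}=0$. With $f=\psi_{w0}$ and $g=\psi_{w1}$, we then have $\chi_{w0}=\lambda f$ and $\chi_{w1}=\lambda'g$, where $|\lambda|=|\lambda'|=1$. Hence
$$
T_w=c\,\kb01\otimes\kb fg+\bar c\,\kb10\otimes\kb gf,\qquad c=1-\lambda\overline{\lambda'}.
$$
Suppose that $T_w\neq0$, so that $c$, $f$ and $g$ are nonzero. Proposition \ref{prop:zeros}, applied to the last $N-a$ particles, gives $j\leq N-a+1$ and $\xi=\xi_j(y)$ such that $\gamma=c\ip{\xi}{f}\ip{g}{\xi}\neq0$. For $\zeta=1$ and $\zeta=i$, the vector
$$
\ket w\otimes\tfrac1{\sqrt2}(\ket0+\zeta\ket1)\otimes\xi
$$
is an outcome of one of our settings. Its probabilities in the states $\psi$ and $\chi$ differ by $\mathrm{Re}(\zeta\gamma)$. This cannot vanish for both values of $\zeta$, which is a contradiction.
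\end{proof}

\section{Discussion}

For a single spin, some restriction on both angles in Proposition \ref{prop:main} is needed. If $\theta=\pi/2$, the axes are coplanar. They can then be rotated into the $xz$-plane, where Proposition \ref{prop:rational} applies with $k=1$. If $\alpha$ is a rational multiple of $\pi$, the same proposition shows that the measurements fail for all large $s$. Thus, for pure states, every tilt other than a right angle is good, rational steps are bad for large spins, and transcendental ones are good for all spins.

We make no claim of stability, and none can hold uniformly in $s$. Given finitely many axes and $\varepsilon>0$, Dirichlet's approximation theorem provides $k\geq1$ with $|\sin k\varphi|<\varepsilon$ for all their azimuths. By \eqref{eq:prob}, as soon as $2s\geq k$ there are two orthogonal states whose outcome distributions differ by less than $2\varepsilon$ in the $\ell^1$-norm for each axis.

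For $r>1$ we have not determined the least number of axes for every $s$. However, \eqref{eq:legendre} shows that each axis contributes at most one dimension to each $\cL_l$. For $d\geq2r$, the operator system of $4r-1$ axes therefore has dimension at most
$$
\sum_{l=0}^{d-1}\min\{2l+1,4r-1\}=4r(d-r)-(d-2r).
$$
The topological lower bounds for states of rank at most $r$ are of the form $4r(d-r)-O(r\log d)$ \cite{KeVrWo15}. Hence the number $4r$ is optimal once $s$ is large compared with $r$.

For $N$ particles, one might hope to manage with the three coordinate axes alone. This is very costly. Choose one coordinate axis for each particle, and let $f$ and $g$ be the corresponding product vectors, as in the proof of Proposition \ref{prop:lower}. The states $(f\pm g)/\sqrt2$ can only be distinguished by a setting that differs from this choice on every particle. A setting made of coordinate axes does so for $2^N$ of the $3^N$ choices, so at least $(3/2)^N$ such settings are required. Tilted axes are thus essential in Proposition \ref{prop:upper}.

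The pairs of states in Proposition \ref{prop:lower} depend on $2N+1$ real parameters, and each setting imposes one real condition on them. This suggests that $2N+2$ generic settings might be enough for $N\geq2$, but our method does not prove it. We spend $2(N-a+1)$ new settings on the $a$th particle, and we do not know how to share them between different steps of the induction. The least number of settings is therefore only known to lie between $N+2$ and $N^2+N+1$, and whether it grows linearly remains an open question.

\end{document}
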